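# A Positive-Definite Energy for Axially Symmetric Perturbations of Kerr Black Strings and Branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gudapati constructed a conserved, positive-definite energy for axially symmetric linear perturbations of subextremal Kerr black holes. His construction uses a reduction to wave maps in 2+1 dimensions, which is lost once the perturbations depend on a further coordinate. In the first part of this article we extend the theorem to Kerr × $F$, in every dimension and for all $|a|\le M$, with no symmetry assumed along $F$. Here $F$ is any closed, linearly stable Ricci-flat manifold whose spectral gap satisfies $\lambda(F)r_+^2\ge14$. In the second part we show that this condition is optimal up to a factor of two in length. If $F$ has a Laplace eigenvalue with $\frac14\le\lambda r_+^2\le\frac72$, then the number of negative directions of the energy is unbounded as $|a|\to M$ and infinite at $|a|=M$.

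*Key words:* Kerr black holes; black strings; canonical energy; Gregory–Laflamme instability

*MSC 2020:* 83C57; 83E15; 35Q75

## 1. Positive energy and black holes with compact extra dimensions

A conserved energy of definite sign is the most direct evidence that a stationary solution is stable. For a rotating black hole the sign is in doubt, because the stationary Killing field is spacelike in the ergoregion. Gudapati [1] showed that smooth, compactly supported, axially symmetric linear perturbations of Kerr with $|a|<M$ nevertheless carry a conserved, positive-definite energy. The extremal case is due to Dain and Gentile de Austria [2], and the charged case to Moncrief and Gudapati [3].

These proofs need a two-dimensional orbit space. There the field equations become a wave map system with negatively curved target, and positivity follows from identities of the kind found by Carter [4]. The higher-dimensional extension proposed in [1] therefore imposes a toroidal symmetry that keeps the orbit space two-dimensional.

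Let $(F,g_F)$ be a closed, connected Ricci-flat manifold of dimension $n\ge0$. Then Kerr × $F$ is a vacuum spacetime of dimension $4+n$. When $F$ is a circle it is the Kerr black string, and each nonconstant Fourier mode of a perturbation is a massive spin-2 field on Kerr. We study two problems.

- **(P1)** Is there a positive-definite conserved energy for perturbations that are invariant under the rotation $\partial_\phi$ alone and depend arbitrarily on $F$?
- **(P2)** For which sizes of $F$ can positivity hold at every spin?

We call $F$ *stable* if its Lichnerowicz Laplacian $\Delta_L$ on symmetric 2-tensors is nonnegative. This holds for flat tori and for all manifolds covered by one with a parallel spinor, such as Calabi–Yau, $G_2$ and Spin(7) manifolds [5]. Let $\lambda(F)$ be the least positive eigenvalue of the Hodge Laplacian on 1-forms, with $\lambda(F)=\infty$ for a point. It is also a lower bound for the positive eigenvalues on functions.

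Theorem 6.1 answers (P1) for the class of data used in [1]. If $F$ is stable and

$$\lambda(F)\,r_+^2\ge14,\qquad r_+=M+\sqrt{M^2-a^2},\tag{1.1}$$

then the energy is conserved and positive-definite modulo gauge for all $|a|\le M$. The four-dimensional theorem is the case $n=0$.

Theorem 7.1 addresses (P2). It shows that 14 cannot be replaced by $7/2$. For a string of length $L$, the two theorems say the following.

- If $L\le2\pi r_+/\sqrt{14}$, the energy is positive-definite at every spin.
- If $L\ge4\pi r_+/\sqrt{14}$, the energy has arbitrarily many negative directions near extremality, and infinitely many at extremality.

For the modes that vary along $F$, we replace Carter's identity by an identity on the unreduced slice. It holds in a divergence-free gauge with an oblique condition at the horizon. That condition cancels the negative horizon terms and leaves the second variation of the horizon area. The use of this gauge for the lapse-weighted second variation of scalar curvature follows Fischer–Marsden [6] and Brendle–Marques [7]. The splitting into kinetic and potential energy, and the positivity of the kinetic part, are due to Prabhu and Wald [8].

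Stability in four dimensions has advanced considerably since [1]. Linear stability for $|a|<M$ is proved in [9] and nonlinear stability in [10, 11]. A sharp Kerr–Newman Penrose inequality is announced in [12]. These works do not concern modes that vary along extra dimensions.

Long black strings have the Gregory–Laflamme instability [13, 14]. Hollands and Wald [15] proved that the canonical energy of a thermodynamically unstable brane takes negative values at long wavelengths. For Kerr strings the threshold has been studied numerically [16, 17], and the field equations were recently separated [18]. To our knowledge, positivity has not been proved for rotating strings of any length. The computation in [16] reported a single threshold mode up to extremality. Our additional negative directions live in the long throat that forms very near extremality. Their construction follows the near-horizon strategy of Durkee–Reall [19] and Hollands–Ishibashi [20]. Similar instabilities at finite wavenumber are known in holography [21].

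Section 2 sets up the energy, and Section 3 treats changes of gauge. Sections 4 and 5 prove positivity for the massive and massless modes, and Section 6 assembles the main theorem. Section 7 constructs the negative directions.

## 2. A Hamiltonian formalism for perturbations of Kerr × $F$

Fix $M>0$ and $|a|\le M$, and put $m=\sqrt{M^2-a^2}$. With

$$\Delta=r^2-2Mr+a^2,\qquad \varrho^2=r^2+a^2\cos^2\theta,\qquad \Pi=(r^2+a^2)^2-a^2\Delta\sin^2\theta,$$

the metric on the exterior $r>r_+$ is

$$-N^2dt^2+\varrho^2(d\tau^2+d\theta^2)+X(d\phi-\Omega\,dt)^2+g_F,$$

$$N^2=\frac{\Delta\varrho^2}{\Pi},\qquad X=\frac{\Pi\sin^2\theta}{\varrho^2},\qquad \Omega=\frac{2Mar}{\Pi},\qquad d\tau=\frac{dr}{\sqrt\Delta}.$$

Let $\Sigma=\Sigma_0\times F$ be a slice of constant $t$, with metric $g=g_0+g_F$. Norms, derivatives, curvatures and integrals refer to $g$ unless stated otherwise.

If $m>0$, we take $r=M+m\cosh\tau$ with $\tau\ge0$. The boundary $B=\{\tau=0\}$ is totally geodesic. On it $N=0$ and $\nabla N=-\kappa\nu$, where $\nu$ is the unit normal pointing out of $\Sigma$ and $\kappa>0$ is the surface gravity.

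If $m=0$, we take $r=M+Me^\tau$ with $\tau\in\mathbb R$. Then $B$ is empty, and $\Sigma$ has a cylindrical end on which $N=O(e^\tau)$. In both cases $\Omega_H$ denotes the constant value of $\Omega$ at $r=r_+$.

### The energy

Any axially symmetric initial data can be written as a metric $q+X(d\phi+\mathcal A)^2$ and a second fundamental form

$$K=k+\tfrac12(E\otimes\hat\phi+\hat\phi\otimes E),\qquad \hat\phi=X^{-1/2}\partial_\phi .$$

Here $E\perp\hat\phi$, and $k$ is block diagonal with respect to $\hat\phi$ and its orthogonal complement. Put $g=q+Xd\phi^2$, and define the vector density $j=\sqrt X\,E\,\mu_g$. The $\phi$-component of the momentum constraint is $\partial_ij^i=0$. The Hamiltonian constraint is the vanishing of

$$C=\Big(-R_g+\tfrac12|E|^2+|k|^2-(\operatorname{tr}k)^2+\tfrac14X|d\mathcal A|^2\Big)\mu_g ,\tag{2.1}$$

where 2-forms carry the tensor norm. On the background, $k=0$, $\mathcal A=0$ and $E=\sqrt X\,\nabla\Omega/N$. The vacuum equations give

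$$R_g=\tfrac12|E|^2,\qquad N^{-1}\nabla^2N=\mathrm{Ric}+\tfrac12\big(E\otimes E-|E|^2\hat\phi\otimes\hat\phi\big).\tag{2.2}$$

A perturbation of the data is *admissible* if it is smooth, axially symmetric, compactly supported in $\Sigma\setminus B$, and solves the linearized constraints. Its support may meet the axis.

Under $(t,\phi)\mapsto(-t,-\phi)$ a perturbation splits into an odd part $(k,\alpha)$, where $\alpha=\delta\mathcal A$, and an even part $(h,D)$, where $h=\delta g$ and $\delta j=\sqrt X\,D\,\mu_g$. Each part is admissible. For even data, write

$$C(g+\varepsilon h,\,j+\varepsilon\,\delta j)=\big(\varepsilon C_1+\varepsilon^2C_2+O(\varepsilon^3)\big)\mu_g .$$

The energy is the $\varepsilon^2$ coefficient of the ADM Hamiltonian. The shift term is linear in $j$ and does not contribute, so

$$\mathcal E=\mathcal K+\mathcal U,\qquad \mathcal K=\int_\Sigma N\Big(|k|^2-(\operatorname{tr}k)^2+\tfrac14X|d\alpha|^2\Big),\qquad \mathcal U=\int_\Sigma NC_2 .\tag{2.3}$$

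Up to normalization, this is the canonical energy of [15] and the second variation from which [1] starts.

### The variations of the constraint

Put $\sigma=\operatorname{tr}h$ and $h_\phi=h(\hat\phi,\hat\phi)$. We use the standard expansion of $R_g\mu_g$ and the formula $|E|^2\mu_g=g_{il}j^ij^l/(X\mu_g)$. They give

$$C_1=-\operatorname{div}\operatorname{div}h+\Delta_g\sigma+\langle\mathrm{Ric},h\rangle+\langle E,D\rangle+\tfrac12h(E,E)-\tfrac12(\sigma+h_\phi)|E|^2\tag{2.4}$$

and

$$\begin{aligned}C_2={}&\tfrac14|\nabla h|^2-\tfrac12\nabla_ih_{jk}\nabla^jh^{ik}+\tfrac12\langle\operatorname{div}h,\nabla\sigma\rangle-\tfrac14|\nabla\sigma|^2-\operatorname{div}Z\\&-\langle\mathrm{Ric},h^2\rangle+\tfrac12\sigma\langle\mathrm{Ric},h\rangle+\tfrac12|D|^2+h(E,D)\\&-\big(h_\phi+\tfrac12\sigma\big)\big(\langle E,D\rangle+\tfrac12h(E,E)\big)+\tfrac14|E|^2\big(|h|^2+2h_\phi^2+\sigma h_\phi\big),\end{aligned}\tag{2.5}$$

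where

$$Z_i=\big(\tfrac12\sigma\delta_i^l-h_i^l\big)(\operatorname{div}h-\nabla\sigma)_l-h^{kl}\nabla_kh_{il}+\tfrac12\nabla_i|h|^2 .$$

By (2.2), every even pair $(h,D)$ satisfies

$$\begin{aligned}&NC_1+(\Omega-\Omega_H)\operatorname{div}(\sqrt XD)\\&\qquad=\operatorname{div}\Big(N\nabla\sigma-N\operatorname{div}h+h\nabla N-\sigma\nabla N+(\Omega-\Omega_H)\sqrt XD\Big).\end{aligned}\tag{2.6}$$

The flux of the vector field on the right through $B$ is $\kappa\int_B\operatorname{tr}_Bh$. This vector field is smooth on the axis, so the axis contributes no boundary term.

The next lemma is classical; see [15, 22].

**Lemma 2.1.** *Admissible data generate an axially symmetric solution of the linearized vacuum equations whose data are admissible on every slice. The energy $\mathcal E$ is independent of $t$. It is invariant under axially symmetric gauge transformations that are compactly supported on each slice.*

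*Proof.* The slices are Cauchy surfaces of the exterior. In harmonic gauge the equations are normally hyperbolic, and the gauge condition propagates. This gives a solution $\gamma$ with the stated support.

Let $G_1$ and $G_2$ be the linear and quadratic parts of the Einstein tensor. Since $G_1(\gamma)=0$, the Bianchi identity makes $G_2(\gamma)(\partial_t,\cdot)$ a conserved current. By (2.6), the current $G_1(\gamma_2)(\partial_t,\cdot)$ has zero flux through a slice for every axially symmetric $\gamma_2$ of spatially compact support. Hence the flux of the first current does not depend on how the data are parametrized at second order, and it is a fixed multiple of $\mathcal E$. A gauge transformation changes $G_2(\gamma)$ by a term of the form $G_1(\gamma_2)$. ∎

## 3. Changes of gauge and boundary terms at the horizon

The gauges that exhibit positivity are not compactly supported, and they move $B$. Their effect is measured by the second variation of area,

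$$\mathcal J(f)=\int_B\big(|\nabla_Bf|^2-\mathrm{Ric}(\nu,\nu)f^2\big).$$

All terms on $B$ are read as zero when $m=0$.

**Lemma 3.1.** *We have $\mathcal J\ge0$.*

*Proof.* The level sets of $\tau$ move with normal speed $\varrho$ and have mean curvature $\varrho^{-1}\partial_\tau\log\sqrt\Pi$. Hence the Jacobi operator $\mathcal L=-\Delta_B-\mathrm{Ric}(\nu,\nu)$ satisfies $\mathcal L\varrho=m\,\partial_r\Pi/(2\varrho\Pi)$. This is positive, because $\partial_r\Pi=4r(r^2+a^2)-2a^2(r-M)\sin^2\theta>0$. Therefore

$$\mathcal J(f)=\int_B\big(\varrho^2|\nabla_B(f/\varrho)|^2+f^2\varrho^{-1}\mathcal L\varrho\big)\ge0 .\qquad∎$$

Let $Y$ be a vector field on $\Sigma$ that is axially symmetric, orthogonal to $\partial_\phi$ and smooth up to $B$. We say that $Y$ *decays* in either of two cases:

1. $Y\in H^\infty(\Sigma)$, that is, $Y$ and all its derivatives are in $L^2$.
2. $F$ is a point, and $Y^\tau$, $Y^\theta$ and all their $(\tau,\theta)$-derivatives are $O(1/r)$.

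We write $Y_\nu=\langle Y,\nu\rangle$, and $[\,\cdot\,]_2$ for the coefficient of $\varepsilon^2$.

**Lemma 3.2.** *Suppose $(h,D)$ is admissible and $Y$ decays. Put $\tilde h=h+L_Yg$ and $\delta\tilde\jmath=\delta j+L_Yj$. Then $(\tilde h,\tilde D)$ solves the linearized constraints. For $g_\varepsilon=g+\varepsilon\tilde h$, and also for $g_\varepsilon=g\exp(\varepsilon\tilde h)$,*

$$\mathcal U(h,D)=\int_\Sigma N\,\big[C(g_\varepsilon,j+\varepsilon\,\delta\tilde\jmath)\big]_2-2\kappa\,\big[\mathrm{Area}_{g_\varepsilon}(B)\big]_2+\kappa\,\mathcal J(Y_\nu).\tag{3.1}$$

*Proof.* Extend $Y$ and the background across $B$, and pull back $(g+\varepsilon h,j+\varepsilon\,\delta j)$ by the time-$\varepsilon$ flow of $Y$. The density $C$ is $O(\varepsilon^2)$, so its pull-back is also $O(\varepsilon^2)$, with the same leading coefficient.

Since $h$ vanishes near $B$, the area of $B$ in the pulled-back metric is the $g$-area of the displaced surface. Its $\varepsilon^2$ coefficient is $\frac12\mathcal J(Y_\nu)$. This proves (3.1) for the pulled-back family.

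That family differs from each of the stated ones by a term $\varepsilon^2(h_2,j_2)$ with $\partial_ij_2^i=0$. Outside a compact set, $(h_2,j_2)$ is quadratic in $Y$. By (2.6), it changes the integral in (3.1) by $\kappa\int_B\operatorname{tr}_Bh_2$. It changes $2\kappa[\mathrm{Area}]_2$ by the same amount.

There is no flux at the ends. In case 1, the vector field in (2.6) and its divergence are integrable. In case 2, the vector field is $O(r^{-3})$ at infinity and $O(e^\tau)$ on a cylindrical end. ∎

### The kinetic energy

We adapt the argument of [8] so that it covers the factor $F$ and the extremal case.

**Proposition 3.3.** *Admissible odd data are gauge equivalent to data $(\tilde k,\tilde\alpha)$ such that*

$$\mathcal K(k,\alpha)=\int_\Sigma N\Big(|\tilde k|^2+\tfrac14X|d\tilde\alpha|^2\Big).$$

*If $\mathcal K=0$, the data are pure gauge.*

*Proof.* A normal displacement of the slice by an axially symmetric function $u$ changes only the odd data. The changes are

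$$\delta k=\nabla^2u+O(r^{-3})u,\qquad \operatorname{tr}\delta k=\Delta_gu-\tfrac12|E|^2u,\qquad \delta\alpha=uN^{-1}d\Omega .$$

The form $N^{-1}d\Omega$ is smooth up to $B$.

The norm $\int(|\nabla u|^2+\frac12|E|^2u^2)$ controls $\int u^2/r^2$ on $C_c^\infty(\Sigma\setminus B)$. This follows from Hardy's inequality. On a cylindrical end one uses the Poincaré inequality on the cross-sections, where $|E|$ has a nonzero limit.

We can therefore solve $\operatorname{tr}\delta k=-\operatorname{tr}k$ with $u|_B=0$. By elliptic regularity, $u$ is smooth up to $B$, and $u/r$, $\nabla u$ and $\nabla^2u$ lie in $L^2$. Let $(\tilde k,\tilde\alpha)$ be the transformed data.

By Lemma 2.1, displacement by $\chi u$ leaves $\mathcal K$ unchanged for every compactly supported cutoff $\chi$. We let $\chi\to1$ and check convergence of $(\delta k,\sqrt X\,d\delta\alpha)$ in $L^2(N\mu_g)$. At the ends this follows from the bounds just stated. Near $B$, both $u$ and $N$ are $O(\tau)$. A logarithmic cutoff on $\delta^2<\tau<\delta$ therefore has squared error

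$$O\Big(\int\tau\big(|\chi'|+\tau|\chi''|\big)^2d\tau\Big)+o(1)=o(1).$$

This proves the formula.

If $\mathcal K=0$, then $\tilde k=0$ and $\tilde\alpha$ is closed. The form $\tilde\alpha$ pulls back to zero on distant copies of $F$, and $\Sigma_0$ is simply connected. So $\tilde\alpha=df$, which is the gauge transformation generated by $f\partial_\phi$. ∎

## 4. A positive-definite energy for the massive modes from the spectral gap

On each copy of $F$, the components of our tensors are functions, 1-forms or symmetric 2-tensors. We call a field *massless* if these components lie in the kernels of the corresponding Lichnerowicz Laplacians. We call it *massive* if they are $L^2(F)$-orthogonal to those kernels.

On a Ricci-flat manifold these Laplacians commute with the trace, the divergence and the symmetrized derivative. After integration by parts over $F$, only these operators and the Laplacians themselves occur in (2.4) and (2.5). Hence the massive and massless parts of admissible even data are admissible, and $\mathcal U$ is the sum of their energies.

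### A divergence identity

Suppose $\operatorname{div}h=0$ and $C_1=0$. Write $\mathrm{Rm}(h,h)=R_{ikjl}h^{ij}h^{kl}$, with the sign for which $R_{1212}$ is a sectional curvature. Then

$$\nabla_ih_{jk}\nabla^jh^{ik}=\operatorname{div}\operatorname{div}(h^2)-\langle\mathrm{Ric},h^2\rangle+\mathrm{Rm}(h,h),$$

$$Z=\operatorname{div}\Big(\big(\tfrac12|h|^2-\tfrac14\sigma^2\big)g+\sigma h-h^2\Big).$$

Define

$$V=hE-(\sigma+h_\phi)E,\qquad \Xi=\tfrac12|h|^2g+\sigma h-\tfrac12h^2 .$$

Subtracting $\frac12\sigma C_1=0$ from (2.5) gives

$$\begin{aligned}C_2={}&\tfrac14\big(|\nabla h|^2+|\nabla\sigma|^2\big)-\operatorname{div}\operatorname{div}\Xi-\tfrac12\mathrm{Rm}(h,h)-\tfrac12\langle\mathrm{Ric},h^2\rangle+\tfrac12|D|^2+\langle D,V\rangle\\&-\tfrac12(\sigma+h_\phi)h(E,E)+\tfrac14|E|^2\big(|h|^2+h_\phi^2+(\sigma+h_\phi)^2\big).\end{aligned}$$

We multiply by $N$ and use

$$-N\operatorname{div}\operatorname{div}\Xi=\operatorname{div}(\Xi\nabla N-N\operatorname{div}\Xi)-\langle\nabla^2N,\Xi\rangle .$$

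By (2.2),

$$\langle N^{-1}\nabla^2N,\Xi\rangle=\tfrac14|E|^2\big(|h|^2+h_\phi^2\big)+\sigma\langle N^{-1}\nabla^2N,h\rangle-\tfrac12\langle\mathrm{Ric},h^2\rangle-\tfrac14|hE|^2 .$$

The Ricci terms cancel, and the remaining terms quadratic in $E$ add up to $\frac14|V|^2$. Thus

$$NC_2=\tfrac14N\Big(|\nabla h|^2+|\nabla\sigma|^2+2|D+V|^2-\mathcal R(h)\Big)+\operatorname{div}(\Xi\nabla N-N\operatorname{div}\Xi),\tag{4.1}$$

where

$$\mathcal R(h)=2\,\mathrm{Rm}(h,h)+4\sigma\langle N^{-1}\nabla^2N,h\rangle+|V|^2 .$$

We next collect the terms on $B$ that arise when (4.1) is inserted in (3.1). Let $h_B$ be the tangential block of $h$, and let $(h\nu)^\top$ be the tangential part of $h\nu$. The divergence in (4.1) contributes $-\kappa\int_B\Xi_{\nu\nu}$. We have

$$\Xi_{\nu\nu}=\tfrac12|h_B|^2+\tfrac12|(h\nu)^\top|^2+\sigma h_{\nu\nu},$$

$$\big[\mathrm{Area}_{g+\varepsilon h}(B)\big]_2=\int_B\Big(\tfrac18(\sigma-h_{\nu\nu})^2-\tfrac14|h_B|^2\Big).$$

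The two contributions to (3.1) add up to

$$-\kappa\int_B\Big(\tfrac14(\sigma+h_{\nu\nu})^2+\tfrac12|(h\nu)^\top|^2\Big).$$

This vanishes exactly when $(h+\sigma g)\nu=0$. The outcome is the following statement.

**Proposition 4.1.** *Suppose $(h,D)$ is admissible, $Y\in H^\infty$ is as in Lemma 3.2, and $\tilde h=h+L_Yg$ satisfies*

$$\operatorname{div}\tilde h=0\ \text{ in }\Sigma,\qquad(\tilde h+\tilde\sigma g)\nu=0\ \text{ on }B.\tag{4.2}$$

*Then*

$$\mathcal U(h,D)=\frac14\int_\Sigma N\Big(|\nabla\tilde h|^2+|\nabla\tilde\sigma|^2+2|\tilde D+\tilde V|^2-\mathcal R(\tilde h)\Big)+\kappa\,\mathcal J(Y_\nu).\tag{4.3}$$

### Curvature estimates

Let $W$ be the electric part of the Kerr Weyl tensor relative to $\Sigma_0$, and let $\|W\|$ be its operator norm. The Gauss equation gives

$$\mathrm{Ric}=W+\tfrac14\big(E\otimes E+|E|^2\hat\phi\otimes\hat\phi\big).\tag{4.4}$$

**Lemma 4.2.** *For all $|a|\le M$ and $r\ge r_+$, we have $\|W\|\le2/r^2$ and $|E|\le2/r$. In particular, $\mathrm{Ric}\le3r^{-2}g$.*

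*Proof.* In Carter's frame, the complex matrix of electric and magnetic Weyl components is $\Psi\operatorname{diag}(-2,1,1)$, with $|\Psi|=M/\varrho^3$. The normal to $\Sigma_0$ is boosted relative to this frame along $\hat\phi$. The speed $v=\tanh\beta$ satisfies

$$v^2=1-\frac{\Pi}{(r^2+a^2)^2}=\frac{a^2\Delta\sin^2\theta}{(r^2+a^2)^2}\le\frac{\Delta}{4r^2}.$$

Hence $W=\operatorname{Re}\big(\Psi(I-3\ell\otimes\ell)\big)$, where $\ell=(\cosh\beta,\pm i\sinh\beta,0)$. For a real unit vector $\xi$,

$$3(\ell\cdot\xi)^2-1=\tfrac12(\xi_1^2+\xi_2^2)-\xi_3^2+\tfrac32\big((\xi_1^2-\xi_2^2)\cosh2\beta\pm2i\xi_1\xi_2\sinh2\beta\big).$$

Its modulus is at most $\frac12+\frac32\cosh2\beta=(2+v^2)/(1-v^2)$. With $x=r_+/r$ we have $v^2\le(1-x)/4$, so

$$\|W\|\le\frac M{r^3}\cdot\frac{9-x}{3+x}\le\frac M{r^3}\cdot\frac2x\le\frac2{r^2}.$$

The middle inequality is equivalent to $(1-x)(6-x)\ge0$.

Differentiating $\Omega$ gives

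$$|E|^2=\frac{4M^2a^2\sin^2\theta}{\varrho^6\Pi^2}\big(P^2+4a^4r^2\Delta\sin^2\theta\cos^2\theta\big),\tag{4.5}$$

where $P=P_0-a^2(r^2-a^2)\sin^2\theta$ and $P_0=(r^2+a^2)(3r^2-a^2)$. The two summands come from the $\tau$- and $\theta$-components of $E$.

We have $P\ge0$, $P_0\ge4a^2r^2$ and $\Delta\le(r-|a|)^2\le r^2-a^2$. Hence

$$P_0^2-P^2\ge(P_0-P)P_0\ge4a^4r^2\Delta\sin^2\theta ,$$

so the last factor in (4.5) is at most $P_0^2$. Put $\eta=|a|/r$. Using $2Mr\le r^2+a^2$ and $v^2\le(1-\eta)^2/4$, we get

$$r|E|\le\frac{2M|a|P_0}{r^2\Pi}\le\frac{\eta(3-\eta^2)}{1-v^2}=\frac{2-(1-\eta)^2(2+\eta)}{1-v^2}\le2 .\qquad∎$$

**Lemma 4.3.** *Suppose $h$ is an even metric perturbation, and let $h_F$ be its block tangent to $F$. Then*

$$\mathcal R(h)\le\frac{14}{r^2}\big(\sigma^2+|h|^2-|h_F|^2\big)+2\,\mathrm{Rm}_F(h_F,h_F).$$

*Proof.* We use the Gauss equation, (2.2) and (4.4) to express $\mathcal R$ through $W$, $E$ and the curvature of $F$. The last of these contributes $2\,\mathrm{Rm}_F(h_F,h_F)$.

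For the terms in $W$, diagonalize the $\Sigma_0$-block of $h$, with eigenvalues $h_1,h_2,h_3$. Let $(i,j,l)$ run over the cyclic permutations of $(1,2,3)$. The spacetime sectional curvature of the $jl$-plane is $-W_{ii}$. Since $\operatorname{tr}W=0$, the terms in $W$ are

$$-4\sum_iW_{ii}(h_jh_l-\sigma h_i)=-4\sum_iW_{ii}\,y_i^2,\qquad y_i=\tfrac12(-\sigma+h_i-h_j-h_l).$$

The $y_i$ are the components of $(-\sigma,h_1,h_2,h_3)$ along three orthonormal vectors of $\mathbb R^4$. So this sum is at most $4\|W\|(\sigma^2+|h|^2-|h_F|^2)$.

The terms in $E$ are

$$h_\phi h(E,E)+\sigma\big(3h(E,E)-|E|^2h_\phi\big)+|V|^2 .$$

In an orthonormal frame whose first vector is parallel to $E$, they equal

$$|E|^2\Big(\tfrac32(h_{11}^2+h_\phi^2+\sigma^2)-\tfrac12(h_{11}+h_\phi-\sigma)^2+\sum_{i\ne1}h_{1i}^2\Big).$$

This is at most $\frac32|E|^2(\sigma^2+|h|^2-|h_F|^2)$. Finally, $4\|W\|+\frac32|E|^2\le14/r^2$ by Lemma 4.2. ∎

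### Existence of the gauge

**Lemma 4.4.** *Suppose $\lambda(F)r_+^2>3$ and $(h,D)$ is admissible and massive. Then (4.2) holds for a massive $Y\in H^\infty$ that is axially symmetric and orthogonal to $\partial_\phi$.*

*Proof.* On $H^1$ vector fields define

$$\mathfrak b(Y,Y')=\frac12\int_\Sigma\langle L_Yg,L_{Y'}g\rangle+\int_B(\operatorname{div}_BY^\top)\,Y'_\nu .$$

The boundary term pairs $H^{-1/2}(B)$ with $H^{1/2}(B)$, so $\mathfrak b$ is bounded. Integrate $\operatorname{div}(\nabla_YY-Y\operatorname{div}Y)$ over $\Sigma$. Since $B$ is totally geodesic, this gives

$$\int_\Sigma\big(\nabla_iY_l\nabla^lY^i-(\operatorname{div}Y)^2+\mathrm{Ric}(Y,Y)\big)=-2\int_BY_\nu\operatorname{div}_BY^\top .$$

Consequently,

$$\mathfrak b(Y,Y)=\frac12\int_\Sigma\Big(|\nabla Y|^2-\mathrm{Ric}(Y,Y)+\tfrac12|L_Yg|^2+(\operatorname{div}Y)^2\Big).\tag{4.6}$$

Massive fields satisfy $\int|\nabla Y|^2\ge\lambda(F)\int|Y|^2$. By Lemma 4.2, $\mathfrak b$ is coercive on them. The Lax–Milgram theorem gives a unique massive $Y$ with

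$$\mathfrak b(Y,Y')=-\frac12\int_\Sigma\langle h,L_{Y'}g\rangle$$

for all massive $Y'$. Both sides vanish for massless $Y'$, so the equation holds for every $Y'$. By uniqueness, $Y$ is invariant under rotations and under $\phi\mapsto-\phi$.

For regularity, write the boundary term as the integral of a normal derivative over a collar, and integrate by parts tangentially. It becomes a bulk integral with at most one derivative on each field. So $Y$ solves the natural boundary problem of a first-order Dirichlet form, which satisfies Gårding's inequality on $H^1$ by (4.6). It is therefore smooth up to $B$ [23, Chapter 4]. Uniform interior estimates on the ends give $Y\in H^\infty$.

The weak equation now says that $\operatorname{div}\tilde h=0$ and that $\tilde h\nu=-(\operatorname{div}_BY^\top)\nu$ on $B$. Since $\operatorname{tr}_B\tilde h=2\operatorname{div}_BY^\top$, this is (4.2). ∎

**Proposition 4.5.** *Suppose $F$ is stable and (1.1) holds. Then $\mathcal U\ge0$ on admissible massive data, with equality only for pure gauge. If (1.1) is strict, then*

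$$\mathcal U\ge c\int_\Sigma N\big(|\nabla\tilde h|^2+|\tilde h|^2+|\tilde D|^2\big),$$

*where $c>0$ depends only on $F$ and $r_+$.*

*Proof.* Choose $Y$ by Lemma 4.4 and apply (4.3), integrating first over $F$. On each copy of $F$, the trace $\tilde\sigma$ and the components of $\tilde h-\tilde h_F$ are functions or 1-forms orthogonal to the harmonic ones. Their Dirichlet integrals are therefore at least $\lambda(F)$ times their squared norms. By Lemmas 3.1 and 4.3,

$$4\,\mathcal U\ge\int_\Sigma N\Big(\big(\lambda(F)-14r^{-2}\big)\big(\tilde\sigma^2+|\tilde h-\tilde h_F|^2\big)+\langle\tilde h_F,\Delta_L\tilde h_F\rangle+2|\tilde D+\tilde V|^2\Big).$$

The first coefficient is positive for $r>r_+$. The operator $\Delta_L$ is coercive on the orthogonal complement of its kernel. So $\mathcal U\ge0$, and $\mathcal U=0$ forces $\tilde h=0$ and $\tilde D=0$.

If (1.1) is strict, the fraction $14/(\lambda(F)r_+^2)<1$ of these Dirichlet integrals suffices to absorb the curvature term. We keep the rest, together with the derivatives along $\Sigma_0$. The estimate for $\tilde D$ then follows from $|E|\le2/r_+$. ∎

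## 5. A positive-definite energy for the massless modes

Let $\xi_I$ be an orthonormal basis of the harmonic, hence parallel, 1-forms on $F$. A massless even perturbation has the form

$$h=h'+\vartheta\,(2g_F-ng_0)+\sum_I(\beta_I\otimes\xi_I+\xi_I\otimes\beta_I)+\chi,\qquad D=D'+\sum_ID_I\xi_I .$$

Here $h',D',\vartheta,\beta_I,D_I$ are fields on $\Sigma_0$. On each copy of $F$, the tensor $\chi$ is a trace-free element of $\ker\Delta_L$. Its divergence is harmonic and orthogonal to the parallel forms, so it vanishes. By (2.5), the three groups $\chi$, $(\beta_I,D_I)$ and $(h',D',\vartheta)$ have no cross terms in $\mathcal U$.

For $\chi$, formula (4.3) applies with $Y=0$. It gives the energy $\frac14\int N|\nabla^{\Sigma_0}\chi|^2$.

For the other two groups we choose convenient second-order terms, which (2.6) allows. Replacing $\xi_I$ by $\xi_I+\varepsilon\beta_I$ in the metric preserves $\mu_g$ and $X$. It lowers the scalar curvature by $\frac14\varepsilon^2\sum|d\beta_I|^2$. So the second group has energy

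$$\sum_I\int_\Sigma N\Big(\tfrac14|d\beta_I|^2+\tfrac12\big(D_I+\beta_I(E)\big)^2\Big).$$

If this vanishes, then $\beta_I=df_I$ and $D_I=-df_I(E)$. This is the gauge transformation generated by $\sum f_I\xi_I$.

For the third group, use the metric $e^{-n\varepsilon\vartheta}(g_0+\varepsilon h')+e^{2\varepsilon\vartheta}g_F$. Its constraint density is

$$e^{n\varepsilon\vartheta/2}\Big(C(g+\varepsilon h',j+\varepsilon\,\delta j')+\tfrac12n(n+2)\varepsilon^2|\nabla\vartheta|^2\mu_g\Big)+O(\varepsilon^3).$$

So $\vartheta$ contributes $\frac12n(n+2)\int N|\nabla\vartheta|^2$, and $(h',D')$ is an admissible perturbation of four-dimensional Kerr.

### The four-dimensional sector

This is the sector treated in [1, 2]. We include a short proof for the functional (2.3). It uses the conformal gauge and Carter's identity, as those papers do, and it keeps the horizon term of Lemma 3.2.

Take $F$ to be a point and drop the primes. In this subsection, gradients and divergences refer to the flat metric $d\tau^2+d\theta^2$. Extend $\theta$ to a circle by reflection, and consider

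$$(\partial_\tau+i\partial_\theta)(Y^\tau+iY^\theta)=-\varrho^{-2}\Big(\tfrac12(h_{\tau\tau}-h_{\theta\theta})+ih_{\tau\theta}\Big)=:\sum_{l\in\mathbb Z}f_l(\tau)e^{il\theta}.$$

The $f_l$ are real. Writing $Y^\tau+iY^\theta=\sum z_le^{il\theta}$, we must solve $z_l'-lz_l=f_l$.

For $l\ge0$, integrate from $+\infty$. For $l<0$, impose $z_l(0)=z_{-l}(0)$ if $m>0$, and integrate from $-\infty$ if $m=0$. The kernels $e^{l(\tau-\tau')}$ that occur are at most one, so the series converges smoothly. The resulting $Y$ is smooth on the axis, decays in the sense of case 2, and is normal to $B$.

The tensor $\tilde h=h+L_Yg$ now has the form

$$\tilde h=(2\psi-w)\varrho^2(d\tau^2+d\theta^2)+wXd\phi^2 .$$

Smoothness gives $\psi=w$ on the axis. On $B$ we have $2\psi=\operatorname{tr}_B\tilde h=0$.

Introduce the twist potential by $(j^\tau,j^\theta)=(\partial_\theta\omega,-\partial_\tau\omega)$. Its variation $\delta\omega$ is constant on each half of the axis and constant for large $r$, so we may take it to vanish on both halves. Write $\delta\omega+Y(\omega)=Xv$. Since $\nabla(Xv)=O(\sin^2\theta)$, the function $v$ vanishes on the axis. At infinity, $v=O(r^{-3})$ and $w=O(r^{-1})$.

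For metrics in this conformal form,

$$C=\sqrt X\Big(2(\partial_\tau^2+\partial_\theta^2)\log(\varrho\sqrt X)+\frac{|\nabla X|^2+|\nabla\omega|^2}{2X^2}\Big)d\tau\,d\theta\,d\phi .$$

Put $\rho=N\sqrt X=\sqrt\Delta\sin\theta$, $A_1=\nabla X/X$ and $A_2=\nabla\omega/X$. Apply (3.1) with $g_\varepsilon=g\exp(\varepsilon\tilde h)$. For this family $\log(\varrho\sqrt X)$ is affine in $\varepsilon$, and the area of $B$ is constant. Hence

$$\mathcal U=\pi\int\rho\,I\,d\tau\,d\theta+\kappa\,\mathcal J(Y_\nu),$$

$$I=|\nabla w|^2+|\nabla v+vA_1|^2-4wA_2\cdot(\nabla v+vA_1)+2w^2|A_2|^2 .$$

The Ernst equations of Kerr are $\operatorname{div}(\rho A_1)=-\rho|A_2|^2$ and $\operatorname{div}(\rho A_2)=\rho A_1\cdot A_2$. They give Carter's identity,

$$I=|\nabla w+vA_2|^2+|\nabla v-wA_2|^2+|vA_1-wA_2|^2+\rho^{-1}\operatorname{div}\big(\rho(v^2A_1-2vwA_2)\big).$$

The divergence has no flux. Indeed $v=0$ on the axis, the fields decay at infinity, and $\rho\to0$ at the horizon. So $\mathcal U\ge0$ by Lemma 3.1.

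If $\mathcal U=0$, the first two squares vanish, so $v^2+w^2$ is constant and therefore zero. The linearized constraint then makes $\psi$ harmonic. It is bounded and vanishes on the boundary of the strip or half-strip, so $\psi=0$.

Together with the three formulas above, this proves the following.

**Proposition 5.1.** *For all $|a|\le M$, we have $\mathcal U\ge0$ on admissible massless data, with equality only for pure gauge.*

## 6. Conservation and positivity of the total energy

**Theorem 6.1.** *Suppose $M>0$ and $|a|\le M$. Suppose $F$ is a closed, connected, stable Ricci-flat manifold with $\lambda(F)r_+^2\ge14$. Consider the solution of the linearized vacuum equations on the exterior of Kerr × $F$ generated by admissible data.*

1. *The energy $\mathcal E$ is independent of $t$.*
2. *We have $\mathcal E\ge0$, and $\mathcal E=0$ only if the data are pure gauge.*
3. *Suppose $\lambda(F)r_+^2>14$. Let $(\tilde h,\tilde D)$ be the massive even part in the gauge (4.2), and let $(\tilde k,\tilde\alpha)$ be the odd part in the gauge of Proposition 3.3. Then, for all $t\in\mathbb R$,*

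$$\int_{\Sigma_t}N\big(|\nabla\tilde h|^2+|\tilde h|^2+|\tilde D|^2+|\tilde k|^2+X|d\tilde\alpha|^2\big)\le C\,\mathcal E,$$

*where $C$ depends only on $F$ and $r_+$. In particular, the bound is uniform up to extremality.*

*Proof.* Part 1 is Lemma 2.1. On each slice, $\mathcal E$ is the sum of the kinetic energy and the massive and massless potential energies. By Propositions 3.3, 4.5 and 5.1, each of these is nonnegative and vanishes only on pure gauge. This gives part 2. Each is also at most $\mathcal E$, so Propositions 3.3 and 4.5 give part 3. ∎

Taking one Fourier mode on a circle gives a four-dimensional consequence. An axially symmetric spin-2 field of mass $\mu\ge\sqrt{14}/r_+$ on Kerr has a positive-definite conserved energy at every spin.

## 7. Failure of positivity near extremality

**Theorem 7.1.** *There are universal constants $c_0,C_0>0$ with the following property. Suppose $F$ is closed and Ricci-flat, and its Laplacian on functions has an eigenvalue $\lambda$ with $\frac14\le\lambda r_+^2\le\frac72$. If $|a|<M$, then $\mathcal E$ is negative-definite on a space of admissible data of dimension at least*

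$$c_0\log\frac{r_+}{\sqrt{M^2-a^2}}-C_0 .$$

*If $|a|=M$, it is negative-definite on an infinite-dimensional space.*

*Proof.* Choose units with $r_+=1$, and assume $a\ge0$. Until Step 4, $F$ is a circle of length $2\pi/\sqrt\lambda$ with coordinate $y$. Put

$$x=\cos\theta,\qquad\Gamma=1+x^2,\qquad S=1-x^2,\qquad\Theta=4S/\Gamma^2 .$$

Let $\langle\,\cdot\,\rangle$ denote the mean over $x\in[-1,1]$. Then $\langle\Theta\rangle=2$.

**Step 1: a solution of the constraints on the throat.** Setting $a=M=r=1$ gives the near-horizon geometry [24],

$$g=\Gamma\,d\tau^2+\frac{4\,dx^2}{X}+Xd\phi^2+dy^2,\qquad X=\frac{4S}\Gamma,\qquad |E|^2=\frac\Theta\Gamma .$$

Here $E$ is parallel to $\partial_\tau$, and the rescaled lapse is $N=e^\tau\sqrt\Gamma$. Equations (2.2) persist in this limit.

Let $f=f_0(\tau)\cos(\sqrt\lambda\,y)$ with $f_0\in C_c^\infty(\mathbb R)$. For a constant $s_0$, set

$$b=2f,\qquad s=s_0f,\qquad p=\tfrac12\lambda Sf,\qquad z=\tfrac12\lambda(\Gamma^2+4)f .$$

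Consider the following family, in which we absorb $\varepsilon$ into $f$:

$$\begin{gathered}g_{\tau\tau}\mapsto e^{2b-4s}g_{\tau\tau},\quad g_{xx}\mapsto e^{2s-2p}g_{xx},\quad g_{\phi\phi}\mapsto e^{2s+2p}g_{\phi\phi},\quad g_{yy}\mapsto e^{-4s},\\ \delta j^\tau=zj^\tau,\qquad\delta j^x=0,\qquad\delta j^y=\lambda^{-1}\partial_y\partial_\tau(zj^\tau).\end{gathered}\tag{7.1}$$

It is smooth on the axis, because $p$ is a multiple of $S$. It satisfies $\partial_i\delta j^i=0$. With primes denoting $\partial_x$, define

$$\mathsf L(U)=-\tfrac14U''-\frac{\big(U(\sqrt\Gamma)'\big)'}{2\sqrt\Gamma}.$$

The perturbed metric is diagonal, and its scalar curvature is

$$\begin{aligned}R={}&e^{-2s}\,\mathsf L(Xe^{2p})-e^{4s-2b}\Gamma^{-1}(6s_\tau^2+2p_\tau^2)\\&-2e^{2s}\partial_y(e^{2s}b_y)-e^{4s}\big(b_y^2+(b_y-2s_y)^2+2s_y^2+2p_y^2\big).\end{aligned}$$

Up to cubic terms,

$$|E|^2=\frac\Theta\Gamma e^{-2s-2p}(1+z)^2+\frac{\Theta}{\lambda^2\Gamma^2}z_{\tau y}^2 .$$

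The linearized Hamiltonian constraint is therefore

$$\mathsf L(2pX)+2\lambda b=\frac\Theta\Gamma(z-p).$$

Direct differentiation gives $\mathsf L(4S^2/\Gamma)=-6+2\Gamma^{-1}+8\Gamma^{-3}$. So both sides equal $\lambda f(-2+2\Gamma^{-1}+8\Gamma^{-3})$, and the constraint holds.

**Step 2: the energy is negative.** Since $C=O(\varepsilon^2)$, we may multiply the lapse by $e^{-2s}$ without changing $\mathcal U$. We then integrate $-R+\frac12|E|^2$ against $2e^{\tau+b-4s}\,\Gamma\,d\tau\,dx\,d\phi\,dy$.

One integration by parts reduces the $y$-derivative terms of $-R$ to $6s_y^2+2p_y^2$ at second order. The function $U=Xe^{2p}$ satisfies $U(\pm1)=0$ and $U'(\pm1)=\mp4$. Integration by parts in $x$ therefore gives

$$\langle\Gamma\,\mathsf L(U)\rangle=2-\tfrac12\langle\Theta e^{2p}\rangle .$$

So the terms without $\tau$- or $y$-derivatives combine to

$$e^{b-6s}\Big\langle\Theta z+\tfrac12\Theta\big(e^p-(1+z)e^{-p}\big)^2\Big\rangle .$$

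Taking the quadratic part, we obtain

$$\begin{aligned}\mathcal U=8\pi\int e^\tau\Big\langle&6(s_\tau^2+\Gamma s_y^2)+2(p_\tau^2+\Gamma p_y^2)+(b-6s)\Theta z\\&+\tfrac12\Theta(z-2p)^2+\frac{\Theta z_{\tau y}^2}{2\lambda^2\Gamma}\Big\rangle\,d\tau\,dy .\end{aligned}$$

Note that $z-2p=\frac12\lambda\Gamma(\Gamma+2)f$. The means we need are

$$\langle\Gamma\rangle=\tfrac43,\qquad\langle S^2\rangle=\tfrac8{15},\qquad\langle\Gamma S^2\rangle=\tfrac{64}{105},\qquad\langle\Theta(\Gamma^2+4)\rangle=\tfrac{32}3,$$

$$\langle S(\Gamma+2)^2\rangle=\tfrac{48}7,\qquad\langle S(\Gamma^2+4)^2\Gamma^{-3}\rangle=5\pi-\tfrac{16}5 .$$

Put $c=\int e^\tau(\partial_\tau f_0)^2\big/\int e^\tau f_0^2$. Then $\mathcal U$ is a positive multiple of

$$Q=(6c+8\lambda)s_0^2-32\lambda s_0+\lambda\Big(\frac{32}3+c\Big(\frac{5\pi}2-\frac85\Big)\Big)+\lambda^2\Big(\frac{24}7+\frac{4c}{15}\Big)+\frac{32}{105}\lambda^3 .$$

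Choose $s_0=8\lambda/(3c+4\lambda)$. At $c=\frac14$ this gives

$$\frac Q{\lambda^2}<\frac72+\frac\lambda3+\frac{49}{4\lambda}-\frac{128}{\frac34+4\lambda}.$$

The function $(\frac34+4\lambda)(\frac72+\frac\lambda3+\frac{49}{4\lambda})$ is convex for $\lambda>0$. It is less than 93 at $\lambda=\frac14$ and less than 121 at $\lambda=\frac72$. Hence $Q<0$ on this whole interval.

Take $f_0=e^{-\tau/2}\chi(\tau/T)$ with a fixed nonzero $\chi\in C_c^\infty(0,1)$. Then $c=\frac14+O(T^{-2})$. We fix $T$ so large that $\mathcal U<0$ for all $\lambda\in[\frac14,\frac72]$.

**Step 3: transfer to Kerr.** Consider a slab $\tau_0\le\tau\le\tau_0+T$ of the Kerr slice on which $r-M\le\delta$. If $m>0$, require also $\tau_0\ge1/\delta$. Note that $m\le\delta$.

We have $\partial_\tau r=\sqrt\Delta$ and $\partial_\tau\sqrt\Delta=r-M$. So, as $\delta\to0$, the translated fields $g$, $j$ and $2N/\sqrt{\Delta(\tau_0)}$ converge smoothly to those of Step 1. The convergence is uniform over all such slabs.

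Define a perturbation of Kerr by linearizing (7.1), with profile $f_0(\tau-\tau_0)$. It satisfies $\partial_i\delta j^i=0$. Its Hamiltonian constraint is $C_1=\mathfrak e(\tau,x)\cos(\sqrt\lambda\,y)$, where $\mathfrak e$ is even in $x$, is supported inside the slab, and tends to zero in $C^\infty$. We remove this error by two algebraic corrections.

First, add $\zeta(\tau)S\cos(\sqrt\lambda\,y)$ to $p$. The resulting change of $h$ is trace-free and vanishes to second order on the axis. On the axis only the term $-\operatorname{div}\operatorname{div}h$ of (2.4) is affected, and $\mathfrak e$ changes by $16\zeta/\varrho^2$. Choose $\zeta$ so that the new error vanishes at $x=\pm1$. The error is then $S$ times a small smooth function.

Second, add $\zeta_1(\tau,x)\cos(\sqrt\lambda\,y)$ to $z$, keeping the formula for $\delta j^y$ in (7.1). This changes $\mathfrak e$ by $\zeta_1g_{\tau\tau}(E^\tau)^2$. By (4.5), the coefficient of $\zeta_1$ is $S$ times a smooth function with a positive lower bound. So a small smooth $\zeta_1$ cancels the error.

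The corrected data are admissible and supported in the slab. They converge smoothly to the data of Step 1. For a sufficiently small universal $\delta$, their energy is therefore negative.

Data in disjoint slabs are orthogonal for $\mathcal E$. If $m>0$, the available interval of $\tau$ has length at least $\log(\delta/m)-1/\delta$, which gives the stated count. If $m=0$, the interval is infinite.

**Step 4: general $F$.** A gauge transformation along $\partial_y$ removes $h_{yy}$. A second one, tangent to $\Sigma_0$, removes the mixed components. Both are found by integrating a sine or cosine in $y$, so they are supported in the slab. The data then have the form

$$h=\varphi\,h',\qquad D=\varphi\,D'+D''\,\nabla\varphi,\qquad\varphi=\cos(\sqrt\lambda\,y),$$

with $h',D',D''$ defined on $\Sigma_0$.

Now let $\varphi$ be an eigenfunction on $F$ with eigenvalue $\lambda$. The constraints involve only $\varphi$ and its Laplacian, so they still hold. By (2.5), $C_2$ is a combination of $\varphi^2$, $|\nabla\varphi|^2$ and a divergence along $F$, with coefficients that do not depend on $F$. Since $\int_F|\nabla\varphi|^2=\lambda\int_F\varphi^2$, the energy changes only by a positive factor. ∎

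A circle of length $L\ge4\pi r_+/\sqrt{14}$ always has an eigenvalue $(2\pi l/L)^2$ in the range of Theorem 7.1. This proves the statement about strings made in Section 1. The optimal constant in (1.1) lies between $7/2$ and 14, and we have not determined it. Theorem 7.1 concerns the sign of the energy, which is the instability criterion of [15]. It does not construct exponentially growing solutions.
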